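\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\tors}{\mathrm{tors}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Superelliptic jacobians over function fields]
{Superelliptic jacobians over function fields:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We fix an algebraically closed field $k$ of characteristic zero and an
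arbitrary field $K\supset k$, with algebraic closure $\bar K$ and absolute
Galois group $\Gal(K)$. The basic example is $K=k(t)$. Homomorphisms of
abelian varieties are taken over $\bar K$; this applies in particular to the
ring $\End(X)$ and the algebra $\End^0(X)=\End(X)\otimes\Q$. The integer part
of a real number $a$ is denoted by $[a]$.

\begin{defn}
An abelian variety $X$ over $\bar K$ is {\sl isotrivial} if it is isomorphic
to $W_{\bar K}$ for some abelian variety $W$ over $k$. It is {\sl completely
non-isotrivial} if all homomorphisms between $X$ and isotrivial abelian
varieties vanish.
\end{defn}

Consider a separable polynomial $f(x)\in K[x]$ of degree $n\ge3$. Its Galois
group $\Gal(f)$ acts on its set of roots $\RR_f\subset\bar K$. Take a prime
$p\nmid n$ and a power $q=p^r$ with $r\ge1$, and choose primitive $p^s$th
roots of unity $\zeta_{p^s}\in k$ with $\zeta_{p^{s+1}}^p=\zeta_{p^s}$. The
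smooth projective curve $C_{f,q}$ with affine equation $y^q=f(x)$ has the
automorphism $\delta_q:(x,y)\mapsto(x,\zeta_qy)$, which acts on the jacobian
$J(C_{f,q})$ by push-forward of divisors. Put
$$\PP(T)=1+T+\dots+T^{q/p-1},\qquad
J^{(f,q)}=\PP(\delta_q)\bigl(J(C_{f,q})\bigr).$$
This is a $\delta_q$-stable abelian subvariety defined over $K$; for $q=p$ it
is the whole jacobian. Finally, let $\EE$ be the elliptic curve $y^2=x^3-x$.

Zarhin determined $\End^0(J(C_{f,q}))$ when $n\ge5$ and $\Gal(f)$ is the
symmetric or the alternating group (see \cite{ZarhinM}). In \cite{Zarhin} he
turned to $K=k(t)$, where double transitivity of $\Gal(f)$ is enough to give
non-isotriviality for all $n$ and the endomorphism algebra for $n=3,4$. (In
these degrees the doubly transitive groups are $\mathbf S_3$, $\mathbf S_4$
and $\mathbf A_4$.) Our purpose is to give a short proof of his results, which
works for every $K\supset k$.

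\begin{thm}\label{main}
Let $\Gal(f)$ be doubly transitive on $\RR_f$.
\begin{itemize}
\item[(i)] If $(n,q)\ne(3,4)$ then $J^{(f,q)}$ is completely non-isotrivial.
\item[(ii)] If $(n,q)\ne(3,4)$ and $n\in\{3,4\}$ then
$\End(J^{(f,q)})=\Z[\delta_q]\cong\Z[\zeta_q]$. In particular, $J^{(f,q)}$ is
absolutely simple.
\item[(iii)] If $(n,q)=(3,4)$ then $J^{(f,q)}\cong\EE^2$ over $\bar K$.
\end{itemize}
\end{thm}

\begin{thm}\label{whole}
Let $\Gal(f)$ be doubly transitive on $\RR_f$.
\begin{itemize}
\item[(i)] If $(n,p)\ne(3,2)$ then $J(C_{f,q})$ is completely non-isotrivial.
\item[(ii)] If $n\in\{3,4\}$ and $p$ is odd then
$$\End(J(C_{f,p}))\cong\Z[\zeta_p],\qquad
\End^0(J(C_{f,q}))=\Q[\delta_q]\cong\prod_{s=1}^r\Q(\zeta_{p^s}).$$
\item[(iii)] If $n=3$ and $q=2^r\ge4$ then $J(C_{f,q})$ is isogenous to
$C_{f,2}\times\EE^2\times Y$, where $Y$ is completely non-isotrivial (and is
zero for $q=4$). Moreover,
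$$\End^0(J(C_{f,q}))\cong
\Q\times\Mat_2(\Q(\sqrt{-1}))\times\prod_{s=3}^r\Q(\zeta_{2^s}).$$
\end{itemize}
\end{thm}

For $K=k(t)$ these statements contain Theorems 5.17, 5.18 and 1.2--1.5 of
\cite{Zarhin}. (In Theorem 1.4 of the arXiv version, the equation of $\EE$ is
misprinted as $y^3=x^3-x$.)

Zarhin's proof of Theorem \ref{main}(i) spreads $J^{(f,q)}$ out by means of
N\'eron models, selects two fibers by Hilbert's irreducibility theorem, and
compares them using the non-isogeny criterion of \cite{ZarhinMZ}. His proof of
(ii) goes through the possible structures of a centralizer in
$\End^0(J^{(f,q)})$ and then through a separate study of the center. Later work
on endomorphisms includes \cite{ZarhinE}, which covers $\Gal(f)=\mathbf S_4$
over more general fields, \cite{Xue}, which allows $p\mid n$, and the
classification of Xue and Yu \cite{XueYu} for cubic $f$; see also the survey
\cite{ZarhinS}. We know of no other proof of (i) in the literature.

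The proof below uses no families and no specialization. Double transitivity
forces every operator on the period lattice that commutes with $\delta_q$ and
with the Galois action on torsion points to be a polynomial in $\delta_q$. We
apply this first to the projection onto the isotrivial part, and then to the
complex structure; this gives (i). For (ii) we diagonalize right multiplication
by $\delta_q$ on $\End^0(J^{(f,q)})$, which replaces the structure theory of
semisimple algebras.

Several ingredients are borrowed. Lemma \ref{scalar} adapts to the period
lattice a lemma on endomorphisms that goes back to Ribet and Mori (see
\cite{ZarhinS} and \cite[Lemma 3.8]{ZarhinE}). Viewing an isotrivial variety as
a twist is how \cite[Lemma 2.4]{Zarhin} handles elliptic curves, and comparing
the complex structure with the centralizer of monodromy is a familiar device of
Hodge theory (cf.\ \cite[Sect.~4.4]{Deligne}). The plan of deducing (ii) from
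the absence of complex multiplication and from eigenvalue multiplicities is
Zarhin's. We claim no novelty for Lemma \ref{mult}; compare
\cite[Sect.~4]{Zarhin}, \cite[Sect.~4]{Xue} and \cite{XueYu}. Lemmas \ref{diff}
and \ref{fixed} are also known \cite{Towse,PS,ZarhinM}. All these lemmas are
proved here.

Section \ref{abvar} gives a criterion for complete non-isotriviality, and
Section \ref{complab} a criterion for an endomorphism ring to be cyclotomic. In
Section \ref{superjac} we check their hypotheses for $J^{(f,q)}$ and prove
Theorems \ref{main} and \ref{whole}.

\section{Abelian varieties}\label{abvar}

Apart from the basic theory of jacobians and complex tori, we rely on three
classical facts.
\begin{itemize}
\item[(A)] Every abelian subvariety has a complement up to isogeny. Hence an
abelian variety is the sum of its simple abelian subvarieties (Poincar\'e;
\cite[Sect.~19]{Mumford}).
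\item[(B)] The group of homomorphisms between two abelian varieties does not
change under an extension of algebraically closed fields (Chow;
\cite[Th.~3.19]{Conrad}).
\item[(C)] Say that a non-zero complex abelian variety $Y$ has {\sl complex
multiplication} if $\End^0(Y)$ contains a number field of degree $2\dim Y$ with
the same identity element. Such a $Y$ has a model over $\bar\Q$
(Shimura--Taniyama; \cite[Sect.~12.4]{Shimura}).
\end{itemize}

If $W$ is an abelian variety over $k$, then all torsion points of $W_{\bar K}$
lie in $W(k)$. A closed subgroup of $W_{\bar K}$ is the Zariski closure of its
torsion points, so it is defined over $k$. Therefore isotriviality passes to
abelian subvarieties, quotients, finite products and isogenous varieties. By
(A), an abelian variety is completely non-isotrivial if and only if none of its
simple abelian subvarieties is isotrivial.

The following notation is used in this section and the next. Let $X$ be a
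non-zero complex abelian variety with an endomorphism $\delta$ such that
$\Phi_q(\delta)=0$, where $\Phi_q$ is the $q$th cyclotomic polynomial. Then
$\OO=\Z[\delta]$ is the ring of integers of the $q$th cyclotomic field
$E=\Q[\delta]$. Write $X(\C)=V/\Lambda$, where $\Lambda$ is the period lattice
and $V=\Lambda\otimes\R$ is the tangent space at the origin, and put
$$d(X)=\dim_E(\Lambda\otimes\Q)=2\dim X/\varphi(q).$$
The $\C$-linear operator $\delta$ on $V$ is diagonalizable, and its eigenvalues
are primitive $q$th roots of unity. Let $\mu(\xi)\ge0$ be the multiplicity of
$\xi$ as an eigenvalue.

If $M$ is a finitely generated torsion-free $\OO$-module and
$e=\dim_E(M\otimes\Q)$, then $\delta$ has characteristic polynomial $\Phi_q^e$
on the abelian group $M$. Hence
\begin{equation}\label{index}
(M:(1-\delta)M)=\Phi_q(1)^e=p^e.
\end{equation}
Note also that $p=\Phi_q(1)\in(1-\delta)\OO$. In particular, the group of fixed
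points
$$X^\delta=(1-\delta)^{-1}\Lambda/\Lambda$$
is an $\F_p$-vector space of dimension $d(X)$.

For the rest of this section we assume that $\bar K\subset\C$ and that $X$ and
$\delta$ are defined over $K$. Then $X_{\tors}=(\Lambda\otimes\Q)/\Lambda$ lies
in $X(\bar K)$, so it carries an action of $\Gal(K)$ as well as a faithful
action of $\End_\Z(\Lambda)$.

\begin{lem}\label{scalar}
Suppose that $\End_{\Gal(K)}(X^\delta)=\F_p$. Let $S$ be the ring of those
$u\in\End_\Z(\Lambda)$ that commute with $\delta$ and with the action of
$\Gal(K)$ on $X_{\tors}$. Then $S\otimes\Q=E$.
\end{lem}

\begin{proof}
We have $\OO\subset S$. Any $u\in S$ acts on $X^\delta$ as multiplication by an
integer $c$. This means that $u'=(u-c)(1-\delta)^{-1}$ maps $\Lambda$ into
itself. The operator $u'$ commutes with $\delta$. It also commutes with
$\Gal(K)$, because $u'(1-\delta)$ and $1-\delta$ do and $1-\delta$ is
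surjective on $X_{\tors}$. Thus $u'\in S$, and we obtain $S=\Z+(1-\delta)S$. So
$(1-\delta)S$ has index at most $p$ in $S$, and \eqref{index} gives
$\dim_E(S\otimes\Q)=1$.
\end{proof}

\begin{thm}\label{noniso}
Suppose that $\End_{\Gal(K)}(X^\delta)=\F_p$ and that $\mu(\xi)>0$ and
$\mu(\bar\xi)>0$ for some $\xi$ (possibly real). Then $X$ is completely
non-isotrivial.
\end{thm}

\begin{proof}
Let $Y$ be the sum of the isotrivial simple abelian subvarieties of
$X_{\bar K}$, and $Z$ the sum of the other simple abelian subvarieties. We
assume that $Y\ne0$ and derive a contradiction.

By (A) we have $Y+Z=X$. Since $Y$ and $Z$ have no simple isogeny factor in
common, $Y\cap Z$ is finite, of order $N$ say. Both $Y$ and $Z$ are stable
under $\delta$, and also under $\Gal(K)$, which fixes $k$. So the endomorphism
$y+z\mapsto Ny$ ($y\in Y$, $z\in Z$) of $X$ is a non-zero element of $S$. By
Lemma \ref{scalar} it lies in the field $E$ and is therefore an isogeny. Hence
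$X=Y$, and there is an isomorphism $\phi:W_{\bar K}\to X_{\bar K}$ with $W$
defined over $k$.

For $g\in\Gal(K)$ consider the automorphism $a_g={}^g\phi\circ\phi^{-1}$ of
$X_{\bar K}$. Every torsion point $w$ of $W$ is fixed by $g$, so
$$g(\phi(w))={}^g\phi(w)=a_g(\phi(w)).$$
In other words, $g$ acts on $X_{\tors}$ as $a_g$. Thus $S$ is the centralizer
of $\delta$ and all the $a_g$ in $\End_\Z(\Lambda)$. A centralizer is cut out
by linear equations, so the centralizer of the same operators in $\End_\R(V)$
is $S\otimes\R$, which equals $\R[\delta]$ by Lemma \ref{scalar}.

But $\delta$ and the $a_g$ are $\C$-linear on $V$, that is, they commute with
multiplication by $\sqrt{-1}$. Hence multiplication by $\sqrt{-1}$ equals
$h(\delta)$ for some polynomial $h$ with real coefficients. Applying this to
eigenvectors, we get $h(\xi)=\sqrt{-1}=h(\bar\xi)$. This is impossible, since
$h(\bar\xi)=\overline{h(\xi)}$.
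\end{proof}

\section{Complex abelian varieties}\label{complab}

Let $X$ be a non-zero complex abelian variety with $\Phi_q(\delta)=0$, as
above. We call $\mu$ {\sl primitive} if $m=1$ is the only element of
$(\Z/q\Z)^*$ such that $\mu(\xi^m)=\mu(\xi)$ for all primitive $q$th roots of
unity $\xi$.

\begin{thm}\label{endo}
Suppose that $d(X)\le3$, that $\mu$ is primitive, and that no non-zero abelian
subvariety of $X$ has complex multiplication. Then $\End(X)=\OO$.
\end{thm}

\begin{proof}
Regard $\End^0(X)$ as a left $E$-vector space. The $E$-linear operator
$u\mapsto u\delta$ is killed by $\Phi_q$, whose roots $\delta^m$ are distinct
and lie in $E$. Therefore
$$\End^0(X)=\bigoplus_{m\in(\Z/q\Z)^*}A_m,\qquad
A_m=\{u\mid u\delta=\delta^mu\}.$$

Let $u$ be a non-zero endomorphism in $A_m$. Its image $X'$ and the identity
component $X''$ of its kernel are $\delta$-stable, and
$d(X')+d(X'')=d(X)\le3$ (with $d(0)=0$). Neither summand equals $1$, since that
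would give an abelian subvariety with complex multiplication by $E$. So
$d(X')\ge2$ and $d(X'')=0$, which means that $u$ is an isogeny. Now
$u\delta u^{-1}=\delta^m$ on $V$. Comparing the multiplicities of the
eigenvalue $\xi^m$ on the two sides, we find that $\mu(\xi^m)=\mu(\xi)$ for all
$\xi$. Hence $m=1$.

We have shown that $\End^0(X)=A_1$ and that this is a division algebra. So for
each $u\in\End^0(X)$ the ring $F=E[u]$ is a field, and
$$[F:E]\cdot\dim_F(\Lambda\otimes\Q)=d(X)\le3.$$
The second factor is at least $2$, because $X$ does not have complex
multiplication. Hence $F=E$. Thus $\End(X)$ is an order in $E$ containing the
maximal order $\OO$.
\end{proof}

Recall that $n\ge3$ is prime to $q$. For $0<i<q$ the number $ni/q$ is not an
integer, so
\begin{equation}\label{sym}
[ni/q]+[n(q-i)/q]=n-1.
\end{equation}

\begin{lem}\label{mult}
Let $\zeta\in\C$ be a primitive $q$th root of unity. Suppose that
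$\mu(\zeta^{-i})=[ni/q]$ whenever $0<i<q$ and $p\nmid i$. Then:
\begin{itemize}
\item[(i)] $d(X)=n-1$;
\item[(ii)] $\mu$ is primitive;
\item[(iii)] if $(n,q)\ne(3,4)$ then $\mu(\xi)>0$ and $\mu(\bar\xi)>0$ for some
$\xi$;
\item[(iv)] if $(n,q)=(3,4)$ then $X\cong\EE^2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Summing \eqref{sym} over the $i$ prime to $p$ gives
$2\dim X=(n-1)\varphi(q)$.

(ii) Let $0<m<q$ be prime to $p$, with $\mu(\xi^m)=\mu(\xi)$ for all $\xi$. Let
$i$ be the largest of the numbers $1,n,n^2,\dots$ such that $mi<q$. It is prime
to $p$, so $[nmi/q]=[ni/q]$. By the maximality of $i$, the left-hand side is at
least $1$. It is also at least $m[ni/q]$. Hence $m=1$.

(iii) Take $i=1$ if $q=2$, $i=(q-1)/2$ if $q$ is odd, and $i=q/2-1$ if
$4\mid q$. Then $p\nmid i$ and $i\le q-i$. Moreover $3i\ge q$, except for
$q=4$, where $4i=q$. So $n(q-i)\ge ni\ge q$, and $\xi=\zeta^{-i}$ will do.

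(iv) Here $\mu(\zeta^{-1})=0$ and $\mu(\zeta^{-3})=2$, so $\delta$ acts on
$V\cong\C^2$ as the scalar $\zeta=\pm\sqrt{-1}$. Thus $\Lambda$ is a
torsion-free module of rank $2$ over the principal ideal domain
$\Z[\sqrt{-1}]\subset\C$. It has a basis, which is also a $\C$-basis of $V$.
Hence $X\cong(\C/\Z[\sqrt{-1}])^2\cong\EE^2$.
\end{proof}

\section{Superelliptic jacobians}\label{superjac}

We abbreviate $C=C_{f,q}$, $X=J^{(f,q)}$, $\delta=\delta_q$ and
$\zeta=\zeta_q$, and write $\Omega^1$ for the space of regular differentials
over $\bar K$. The degree $q$ map $x:C\to\mathbf P^1$ is totally ramified at
the points $P_\alpha=(\alpha,0)$, $\alpha\in\RR_f$, and at the unique point
$\infty$ at infinity. It is unramified elsewhere. Consequently $C$ has genus
$(n-1)(q-1)/2$, and
$$\dv(y)=\sum_\alpha(P_\alpha)-n(\infty),\qquad
\dv(dx)=(q-1)\sum_\alpha(P_\alpha)-(q+1)(\infty).$$

\begin{lem}\label{diff}
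\begin{itemize}
\item[(i)] We have $\Phi_q(\delta)=0$ on $X$. If $0<i<q$ and $p\nmid i$, then
$\zeta^{-i}$ has multiplicity $[ni/q]$ as an eigenvalue of $\delta$ on the
tangent space of $X$.
\item[(ii)] There is an isogeny $J(C)\to\prod_{s=1}^rJ^{(f,p^s)}$ under which
$\delta$ corresponds to $(\delta_p,\dots,\delta_{p^r})$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the linearly independent differentials
$$\omega_{i,j}=x^{j-1}dx/y^i,\qquad 0<i<q,\quad 1\le j\le[ni/q].$$
They have no finite poles. The order of $\omega_{i,j}$ at $\infty$ is
$ni-qj-1$, which is non-negative because $q\nmid ni$. By \eqref{sym} their
number equals the genus. So they form a basis of $\Omega^1(C)=\Omega^1(J(C))$,
and $\delta^*\omega_{i,j}=\zeta^{-i}\omega_{i,j}$.

For $0<i<q$ we have $\PP(\zeta^{-i})=0$ exactly when $p\mid i$. Hence pull-back
along the surjection $\PP(\delta):J(C)\to X$ identifies $\Omega^1(X)$,
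compatibly with $\delta^*$, with the span of the $\omega_{i,j}$ with
$p\nmid i$. The tangent space is dual to $\Omega^1(X)$, and in characteristic
zero $\End(X)$ acts on it faithfully. This proves (i).

For $1\le s\le r$, the map $(x,y)\mapsto(x,y^{p^{r-s}})$ from $C$ to
$C_{f,p^s}$ intertwines $\delta$ with $\delta_{p^s}$ and pulls
$x^{j-1}dx/y^i$ back to $\omega_{p^{r-s}i,j}$. Therefore the composition
$J(C)\to J(C_{f,p^s})\to J^{(f,p^s)}$ identifies $\Omega^1(J^{(f,p^s)})$ with
the span of the $\omega_{i,j}$ with $\gcd(i,q)=p^{r-s}$. The product of these
compositions induces an isomorphism on $\Omega^1$, so it is an isogeny.
\end{proof}

\begin{lem}\label{fixed}
Suppose that $\bar K\subset\C$ and that $\Gal(f)$ is doubly transitive. Then
$\End_{\Gal(K)}(X^\delta)=\F_p$.
\end{lem}

\begin{proof}
By Lemmas \ref{diff}(i) and \ref{mult}(i), $X^\delta$ has dimension $n-1$ over
$\F_p$. Since $\delta$ fixes $P_\alpha$ and $\infty$, the points
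$$v_\alpha=\PP(\delta)\,\cl((P_\alpha)-(\infty))
=\frac qp\,\cl((P_\alpha)-(\infty)),\qquad\alpha\in\RR_f,$$
lie in $X^\delta$; here $\cl$ denotes the divisor class. We have
$gv_\alpha=v_{g\alpha}$ for $g\in\Gal(K)$, and the formula for $\dv(y)$ shows
that $\sum_\alpha v_\alpha=0$.

Fix $\alpha$. We claim that the $v_\beta$ with $\beta\ne\alpha$ form a basis of
$X^\delta$. Suppose that $\sum_{\beta\ne\alpha}c_\beta v_\beta=0$ with
$c_\beta\in\Z$, and let $w\in\bar K(C)$ be a function with divisor
$\frac qp\sum_{\beta\ne\alpha}c_\beta((P_\beta)-(\infty))$. This divisor is
$\delta$-invariant, so $w$ is an eigenvector of $\delta^*$ in
$\bar K(C)=\bigoplus_{j=0}^{q-1}y^j\bar K(x)$. Thus $w\in y^j\bar K(x)$ for
some $j$, and the orders of $w$ at $P_\alpha$ and at all the $P_\beta$ are
congruent to $j$ modulo $q$. The order at $P_\alpha$ is $0$, so $p$ divides
every $c_\beta$. The claim follows.

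The stabilizer of $\alpha$ in $\Gal(K)$ permutes this basis transitively. So
its only fixed vectors are the multiples of
$\sum_{\beta\ne\alpha}v_\beta=-v_\alpha$. Hence any
$u\in\End_{\Gal(K)}(X^\delta)$ satisfies $uv_\alpha=cv_\alpha$ for some
$c\in\F_p$. Applying $\Gal(K)$, we get $uv_\beta=cv_\beta$ for all $\beta$,
that is, $u=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\bar K\subset\C$. Indeed, (i) can be tested on one abelian
variety $W$ over $k$ at a time. Choose a countable algebraically closed
subfield $k_0\subset k$ over which $W$ is defined (for (ii) and (iii) take
$k_0=\bar\Q$), and let $K_0\subset K$ be generated over $k_0$ by the
coefficients of $f$. The Galois group of $f$ over $K_0$ contains $\Gal(f)$, so
it is doubly transitive. By (B) we may replace $(k,K)$ by $(k_0,K_0)$, and the
countable field $\bar K_0$ embeds in $\C$. Again by (B), homomorphisms may now
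be computed over $\C$.

By Lemma \ref{diff}(i), Lemma \ref{mult} applies to $X$, and its part (iv) is
assertion (iii). Let $(n,q)\ne(3,4)$. Lemmas \ref{fixed} and \ref{mult}(iii)
are the two hypotheses of Theorem \ref{noniso}, which gives (i). Since
$\bar\Q\subset k$, it follows from (i) and (C) that no non-zero abelian
subvariety of $X_\C$ has complex multiplication. If $n\le4$, parts (i) and (ii)
of Lemma \ref{mult} supply the remaining hypotheses of Theorem \ref{endo},
which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{whole}]
Apply Theorem \ref{main} to the factors $J^{(f,p^s)}$ of Lemma \ref{diff}(ii).
This gives (i) at once. It also gives the isogeny in (iii), with
$J^{(f,2)}=C_{f,2}$, $J^{(f,4)}\cong\EE^2$ and $Y=\prod_{s=3}^rJ^{(f,2^s)}$,
and the description of $\End(J(C_{f,p}))$ in (ii).

Let $n\in\{3,4\}$. Apart from the isotrivial factor $\EE^2$, if it occurs, the
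factors are simple and completely non-isotrivial, and their dimensions
$(n-1)\varphi(p^s)/2$ are distinct. So all homomorphisms between different
factors vanish, and
$$\End^0(J(C_{f,q}))\cong\prod_{s=1}^r\End^0(J^{(f,p^s)}).$$
The $s$th term is $\Q[\delta_{p^s}]\cong\Q(\zeta_{p^s})$, except that
$\End^0(\EE^2)=\Mat_2(\Q(\sqrt{-1}))$. For odd $p$, the element
$\delta_q=(\delta_{p^s})_s$ generates the product, by the Chinese remainder
theorem. This completes the proof of (ii) and (iii).
\end{proof}

\end{document}
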